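\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Restriction theorem for non-lc ideal sheaves]
{A short proof of the restriction theorem\\ for non-lc ideal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F18; Secondary 14B05, 14E30.}
\keywords{non-lc ideal sheaves, restriction theorem, injectivity theorem,
inversion of adjunction}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\JN}{\mathcal J_{NLC}}
\newcommand{\JM}{\mathcal J'}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

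\begin{document}

\begin{abstract}
We give a short proof of Fujino's restriction theorem for non-lc ideal
sheaves. It uses one exact sequence on a log resolution, and it yields
inversion of adjunction on log canonicity instead of assuming it. The
argument also covers non-normal divisors and the maximal non-lc ideal
sheaves of Fujino, Schwede and Takagi.
\end{abstract}

\maketitle

\section{Introduction}

Consider a normal complex variety $X$ with an effective $\mathbb R$-divisor
$\Delta$ for which $K_X+\Delta$ is $\mathbb R$-Cartier. Two natural ideal
sheaves cut out the locus where $(X,\Delta)$ fails to be lc: the
\emph{non-lc ideal sheaf} $\JN(X,\Delta)$ of \cite{fujino-nlc} and the
\emph{maximal non-lc ideal sheaf} $\JM(X,\Delta)$ of \cite{fst}. They satisfy
$$
\JN(X,\Delta)\subset \JM(X,\Delta).
$$
Our purpose is to give a simple proof of the following theorem of Fujino
\cite[Theorem 2.14]{fujino-nlc}.

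\begin{thm}[Restriction Theorem]\label{intro1}
Let $S$ be a reduced normal divisor on a normal variety $X$, and let $B$ be
an effective $\mathbb R$-divisor sharing no component with $S$. Suppose that
$K_X+S+B$ is $\mathbb R$-Cartier, and denote the different by $B_S$, so that
$(K_X+S+B)|_S=K_S+B_S$. Then
$$
\JN(S,B_S)=\JN(X,S+B)|_S.
$$
Consequently, $(X,S+B)$ is lc near $S$ exactly when $(S,B_S)$ is lc.
\end{thm}

The proof in \cite{fujino-nlc} has two substantial inputs. One is the
Ambro--Fujino torsion-free theorem for simple normal crossing pairs. It is
applied both on a resolution and on a reducible divisor in that resolution,
after the divisors of discrepancy $-1$ have been sorted by their images in
$X$. The other is Kawakita's inversion of adjunction on log canonicity.
Kawakita \cite{kawakita} proves this by constructing an infinite sequence of
ideals and applying Zariski's subspace theorem; the proofs in \cite{hacon}
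and \cite{fujino-ioa} use the minimal model program.

We need neither input. The point is to treat the larger ideal first.

\begin{thm}\label{intro2}
Under the hypotheses of Theorem \ref{intro1},
$$
\JM(S,B_S)=\JM(X,S+B)|_S.
$$
\end{thm}

The obstruction to lifting a section of $\JM(S,B_S)$ is a class in $H^1$ of a
line bundle on a log resolution. It vanishes away from the divisors of
discrepancy $<-1$, simply because functions on $S$ extend locally to $X$.
The rounding in the definition of $\JM$ keeps all these divisors in the
boundary, so the class is zero by the injectivity theorem of
Esnault--Viehweg and Ambro. This proves Theorem \ref{intro2}. To get
Theorem \ref{intro1}, we lift a function once, add a small multiple of the
divisor of the lift to $B$, and lift it again.

The injectivity theorem is needed only for $H^1$ on a smooth variety, and we
include the proof of that case. Apart from resolution of singularities and
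standard facts on discrepancies, differents and cyclic covers, the only
result we quote is Deligne's theorem on the logarithmic de Rham complex of a
smooth projective variety.

Let us describe the closest earlier work. The injectivity theorem is due to
Esnault and Viehweg \cite[Theorem 5.1]{ev} and, in the form that allows poles
along components of coefficient one, to Ambro \cite[Theorem 2.3]{ambro}. A
relative version is \cite[Theorem 6.1]{fujino-inj}. The idea of combining it
with the rounding that defines $\JM$ is Ambro's. He used it to extend
sections from the non-lc locus, and to prove a global inversion of adjunction
for proper pairs with $K_X+\Delta\sim_{\mathbb R}0$; see
\cite[Section 6]{ambro} and \cite[Section 5.3]{fujino-inj}. Using one lift as
a weight for the next resembles the iteration in \cite{kawakita}, although
here two lifts suffice. Theorem \ref{intro2} was left open in
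\cite[Section 1]{fst}, and special cases are proved in
\cite[Sections 12 and 13]{fst}. Kov\'acs and Schwede \cite{ks} obtained it for
$X$ Gorenstein, $S$ Cartier and $B=0$, from their injectivity theorem for the
Du Bois complex. We do not know of an earlier proof of the general case.

The paper is arranged as follows. Section \ref{sec2} compares the two ideals
and proves both restriction theorems. Normality of $S$ plays no part in the
argument, so we drop it and recover Kawakita's theorem in full.
Section \ref{sec3} is an appendix containing the proof of the injectivity
theorem.

\subsection{Notation and Conventions}
The base field is $\mathbb C$, and varieties are irreducible. On a disjoint
union of normal varieties, all notions are applied to each component.

(i) For an $\mathbb R$-divisor $D$, we write $\lceil D\rceil$ and
$\lfloor D\rfloor$ for its round-up and round-down. It is a \emph{boundary}
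if its coefficients lie in $[0,1]$. We abbreviate ``simple normal crossing''
to \emph{snc}, and $H^q(Y,\cO_Y(D))$ to $H^q(Y,D)$.

(ii) A pair $(X,\Delta)$ with $K_X+\Delta$ $\mathbb R$-Cartier is
\emph{sub-lc} if every prime divisor over $X$ has discrepancy $\geq -1$. It
is \emph{lc} if moreover $\Delta\geq 0$. If $Y$ is smooth and $D\leq\Sigma$
for a reduced snc divisor $\Sigma$, then $(Y,D)$ is sub-lc
\cite[Lemma 2.27 and Corollary 2.31]{km}.

(iii) For an ideal sheaf $I\subset\cO_X$ and a closed subscheme $S$, the
symbol $I|_S$ means the ideal $I\cdot\cO_S$. On an affine scheme, we identify
a coherent sheaf with its module of global sections.

\section{Non-lc Ideal Sheaves}\label{sec2}

\subsection{Definitions and a Comparison Lemma}

\begin{defn}[{\cite[Definition 2.1]{fujino-nlc}, \cite[Definition 7.1]{fst}}]
\label{def}
Let $(X,\Delta)$ be a pair with $X$ normal, $\Delta\geq 0$ and $K_X+\Delta$
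$\mathbb R$-Cartier. Choose a resolution $f\colon Y\to X$ for which
$$
K_Y+\sum_i b_iE_i=f^*(K_X+\Delta),
$$
where the $E_i$ are the distinct components of an snc divisor. Set
$$
A=\sum_{b_i<0}\lceil -b_i\rceil E_i,\qquad
N=\sum_{b_i>1}\lceil b_i-1\rceil E_i.
$$
The \emph{non-lc ideal sheaf} and the \emph{maximal non-lc ideal sheaf} are
\begin{align*}
\JN(X,\Delta)&=f_*\cO_Y\Bigl(A-\sum_{b_i>1}\lfloor b_i\rfloor E_i\Bigr),\\
\JM(X,\Delta)&=f_*\cO_Y(A-N).
\end{align*}
\end{defn}

Since $A$ is effective and $f$-exceptional, both are ideals of $\cO_X$. For
$X$ affine and $h\in\cO_X$, the definition reads
\begin{align}
h\in\JN(X,\Delta)&\iff \ord_{E_i}h>b_i-1\ \text{ whenever } b_i>1,
\label{strict}\\
h\in\JM(X,\Delta)&\iff \ord_{E_i}h\geq b_i-1\ \text{ whenever } b_i>1.
\label{weak}
\end{align}
In particular $\JN(X,\Delta)\subset\JM(X,\Delta)$. The zero set of each ideal
is $\bigcup_{b_i>1}f(E_i)$, which is the non-lc locus of $(X,\Delta)$.

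\begin{lem}\label{compare}
Suppose that $X$ is affine, and let $0\neq h\in\cO_X$.
\begin{itemize}
\item[(1)] $h\in\JM(X,\Delta)$ if and only if $(X,\Delta-\dv h)$ is sub-lc.
\item[(2)] $h\in\JN(X,\Delta)$ if and only if
$h\in\JM(X,\Delta+\varepsilon\dv h)$ for all sufficiently small
$\varepsilon>0$.
\item[(3)] If $h\in\JM(X,\Delta)$, then
$\JM(X,\Delta+\varepsilon\dv h)\subset\JN(X,\Delta)$ for every
$\varepsilon>0$.
\end{itemize}
By {\rm (1)} and {\rm (2)}, neither ideal depends on the choice of $f$.
\end{lem}

\begin{proof}
For $t\geq 0$, the pair $(X,\Delta-t\dv h)$ is sub-lc if and only if
\begin{equation}\label{test}
t\ord_{E_i}h\geq b_i-1\quad\text{whenever } b_i>1.
\end{equation}
The condition is clearly necessary. It is sufficient because it gives
$\sum b_iE_i-t\dv(f^*h)\leq\sum E_i$.

Taking $t=1$ proves (1). By (1), for $0<\varepsilon<1$ we have
$h\in\JM(X,\Delta+\varepsilon\dv h)$ if and only if \eqref{test} holds with
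$t=1-\varepsilon$. Comparison with \eqref{strict} proves (2). For (3), let
$0\neq h'\in\JM(X,\Delta+\varepsilon\dv h)$. By (1), the pair
$(X,\Delta+\varepsilon\dv h-\dv h')$ is sub-lc. So if $b_i>1$, then
$$
\ord_{E_i}h'\geq b_i-1+\varepsilon\ord_{E_i}h
\geq(1+\varepsilon)(b_i-1)>b_i-1,
$$
where the second inequality is \eqref{weak} for $h$.
\end{proof}

\subsection{Main Theorem: Restriction Theorem}
We prove the following statement, in which $S$ need not be normal.

\begin{thm}\label{main}
Let $S$ be a reduced divisor on a normal variety $X$, and let $B$ be an
effective $\mathbb R$-divisor sharing no component with $S$. Suppose that
$K_X+S+B$ is $\mathbb R$-Cartier. Write $\nu\colon S^\nu\to S$ for the
normalization and $B_{S^\nu}$ for the different. Then, inside
$\nu_*\cO_{S^\nu}$,
\begin{itemize}
\item[(1)] $\JM(X,S+B)|_S=\cO_S\cap\nu_*\JM(S^\nu,B_{S^\nu})$,
\item[(2)] $\JN(X,S+B)|_S=\cO_S\cap\nu_*\JN(S^\nu,B_{S^\nu})$.
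\end{itemize}
\end{thm}

\begin{rem}\label{different}
We recall the definition of Shokurov's different. Take a resolution
$f\colon Y\to X$ on which the strict transform $T$ of $S$ is smooth, and let
$f_T\colon T\to S^\nu$ be the induced map. Write
$K_Y+T+\Gamma=f^*(K_X+S+B)$. Then $B_{S^\nu}=f_{T*}(\Gamma|_T)$. This divisor
is effective and independent of $f$, and
$$
K_T+\Gamma|_T=f_T^*(K_{S^\nu}+B_{S^\nu});
$$
see \cite[Section 14]{fujino-fund} or \cite[Section 4.1]{kollar}. If a
regular function $h$ vanishes identically on no component of $S$, the
definition shows that the different of $B+\varepsilon\dv h$ is
$B_{S^\nu}+\varepsilon\dv(h|_{S^\nu})$.
\end{rem}

The next example shows why we shall lift twice.

\begin{ex}
On $X=\Spec\mathbb C[x,y]$, take $S=(x=0)$ and $B=2(y=0)$. Then
$\JM(X,S+B)=(y)$ and $\JN(X,S+B)=(y^2)$. The function $h=y(x+y)$ lifts
$y^2\in\JN(S,B_S)$ to $\JM(X,S+B)$, but it does not lie in $\JN(X,S+B)$.
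However, $\JM(X,S+B+\varepsilon\dv h)=(y^2)$ for small $\varepsilon>0$, so a
lift to this second ideal has the required order of vanishing.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions are local, so we assume that $X$ is affine and that
$K_X+S+B\sim_{\mathbb R}0$. We regard functions on $S$ also as functions on
$S^\nu$.

\begin{step}\label{step1}
We prove (1). Choose a projective resolution $f\colon Y\to X$ as in
Remark \ref{different} such that $T+\Supp\Gamma$ is snc. Write
$\Gamma=\sum b_iE_i$, and define $A$ and $N$ from these coefficients as in
Definition \ref{def}. The divisors $E_i|_T$ are reduced and have no common
components, so rounding commutes with restriction to $T$. Hence
\begin{align*}
\JM(X,S+B)&=H^0(Y,A-N),\\
\JM(S^\nu,B_{S^\nu})&=H^0(T,(A-N)|_T).
\end{align*}
Thus the sequence
$$
0\to\cO_Y(A-N-T)\to\cO_Y(A-N)\to\cO_T((A-N)|_T)\to 0
$$
gives an exact sequence
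$$
\JM(X,S+B)\longrightarrow\JM(S^\nu,B_{S^\nu})
\overset{\delta}{\longrightarrow}H^1(Y,A-N-T),
$$
whose first map is restriction of functions. This proves the inclusion
$\subset$ in (1). It remains to show that $\delta(g)=0$ for every
$g\in\cO_S\cap\JM(S^\nu,B_{S^\nu})$.

Put $\Theta=\Gamma+A-N$. Since $K_Y+T+\Gamma\sim_{\mathbb R}0$, we have
$$
A-N-T\sim_{\mathbb R}K_Y+\Theta.
$$
The coefficient of $E_i$ in $\Theta$ is
$$
\begin{cases}
b_i-\lfloor b_i\rfloor\in[0,1)&\text{if } b_i<0,\\
b_i\in[0,1]&\text{if } 0\leq b_i\leq 1,\\
b_i+1-\lceil b_i\rceil\in(0,1]&\text{if } b_i>1.
\end{cases}
$$
So $\Theta$ is a boundary with snc support, and $\Supp N\subset\Supp\Theta$.
Let $U=Y\setminus\Supp\Theta$. By Theorem \ref{inj}, the restriction map
$$
H^1(Y,A-N-T)\to H^1(U,(A-N-T)|_U)
$$
is injective.

Now take any $u\in\cO_X$ with $u|_S=g$. Since $A\geq 0$ and $N|_U=0$, the
function $f^*u$ is a section of $\cO_Y(A-N)$ over $U$, and it lifts $g$
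there. Connecting homomorphisms commute with restriction to open sets, so
$\delta(g)|_U=0$. Therefore $\delta(g)=0$.
\end{step}

\begin{step}\label{step2}
We deduce (2). Both sides of (2) are ideals of $\cO_S$ that are trivial at
the generic points of $S$. In each of them, the elements vanishing
identically on some component of $S$ form a finite union of proper
$\mathbb C$-subspaces, so the remaining elements span. It is therefore enough
to consider $g\in\cO_S$ vanishing identically on no component of $S$.

Let $h\in\cO_X$ be any lift of $g$, and let $\varepsilon>0$. Applying (1) to
$B+\varepsilon\dv h$, we get
\begin{equation}\label{perturb}
\JM(X,S+B+\varepsilon\dv h)|_S
=\cO_S\cap\JM(S^\nu,B_{S^\nu}+\varepsilon\dv g).
\end{equation}

Suppose that $g\in\JN(X,S+B)|_S$, and choose $h$ in $\JN(X,S+B)$. By
Lemma \ref{compare} (2), $g$ lies in the left side of \eqref{perturb} for all
small $\varepsilon$. The same statement on $S^\nu$ then gives
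$g\in\JN(S^\nu,B_{S^\nu})$.

Conversely, suppose that $g\in\JN(S^\nu,B_{S^\nu})$. Then
$g\in\JM(S^\nu,B_{S^\nu})$, so (1) allows us to choose $h$ in $\JM(X,S+B)$.
By Lemma \ref{compare} (2), $g$ lies in the right side of \eqref{perturb} for
small $\varepsilon$. By Lemma \ref{compare} (3), the left side is contained
in $\JN(X,S+B)|_S$. Hence $g\in\JN(X,S+B)|_S$.\qedhere
\end{step}
\end{proof}

\subsection{Direct Consequences}

\begin{cor}[Kawakita \cite{kawakita}]\label{ioa}
In the setting of Theorem \ref{main}, the pair $(X,S+B)$ is lc near $S$
exactly when $(S^\nu,B_{S^\nu})$ is lc.
\end{cor}

\begin{proof}
The first condition says that the zero set of $\JM(X,S+B)$ misses $S$, that
is, that $1$ belongs to the left side of Theorem \ref{main} (1). The second
says that $1$ belongs to the right side.
\end{proof}

\begin{proof}[Proof of Theorems \ref{intro1} and \ref{intro2}]
These are Theorem \ref{main} and Corollary \ref{ioa} in the case $S^\nu=S$.
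The intersections with $\cO_S$ can be omitted, because $B_S$ is effective and
so $\JN(S,B_S)$ and $\JM(S,B_S)$ are ideals of $\cO_S$.
\end{proof}

\section{Appendix}\label{sec3}

\subsection{Deligne's Theorem}
We quote the following from
\cite[Proposition 3.1.8 and Corollaire 3.2.13]{deligne}, combined with GAGA.

\begin{thm}[Deligne]\label{deligne}
Let $\Sigma$ be a reduced snc divisor on a smooth projective variety $V$, and
let $U=V\setminus\Sigma$. The spectral sequence
$$
E_1^{p,q}=H^q(V,\Omega^p_V(\log\Sigma))\Longrightarrow
\mathbb H^{p+q}(V,\Omega^\bullet_V(\log\Sigma))
$$
degenerates at $E_1$. Restriction of forms identifies its abutment with
$\mathbb H^{p+q}(U^{an},\Omega^\bullet_{U^{an}})=H^{p+q}(U^{an},\mathbb C)$.
\end{thm}

\subsection{Injectivity Theorem}
The result below is known; see \cite[Theorem 2.3]{ambro} and
\cite[Theorem 6.1]{fujino-inj}. The first and third steps of the proof follow
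\cite[Section 2]{ambro}, and the second is a standard compactification
argument. Since we treat only $H^1$, no vanishing of higher direct images is
required in the covering argument.

\begin{thm}\label{inj}
Let $Y$ be a smooth variety that is projective over an affine variety $X$.
Let $\Theta$ be a boundary $\mathbb R$-divisor on $Y$ with snc support, and
let $L$ be a Cartier divisor with $L\sim_{\mathbb R}K_Y+\Theta$. Put
$U=Y\setminus\Supp\Theta$. Then the restriction map
$H^1(Y,L)\to H^1(U,L|_U)$ is injective.
\end{thm}

\begin{proof}
\setcounter{step}{0}
Put $\Sigma=\lceil\Theta\rceil$, the reduced divisor with the same support as
$\Theta$.

\begin{step}\label{a1}
Suppose that $Y$ is projective of dimension $n$ and that $L=K_Y+\Sigma$. The
inclusion $\Omega^n_Y(\log\Sigma)[-n]\subset\Omega^\bullet_Y(\log\Sigma)$
gives a map
$$
H^1(Y,K_Y+\Sigma)\to\mathbb H^{n+1}(Y,\Omega^\bullet_Y(\log\Sigma))
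\simeq\mathbb H^{n+1}(U^{an},\Omega^\bullet_{U^{an}}).
$$
It is injective by Theorem \ref{deligne}, and it factors through the
restriction to $H^1(U,K_U)$. So this restriction is injective.
\end{step}

\begin{step}\label{a2}
Suppose only that $L=K_Y+\Sigma$. Embed $X$ as a closed subvariety of
$\mathbb A^r\subset\mathbb P^r$. By resolution of singularities
\cite[Theorem 10.45]{kollar}, $Y$ has a smooth projective compactification
$V$ such that $Y\to\mathbb A^r$ extends to a morphism $V\to\mathbb P^r$ and
$\Sigma_V=V\setminus U$ is a reduced snc divisor. Let $H$ be the pull-back of
the hyperplane at infinity. Then $|H|$ is free. Moreover
$Y=V\setminus\Supp H$, because $Y\to\mathbb A^r$ is proper. Hence
$$
H^1(Y,K_Y+\Sigma)=\varinjlim_k H^1(V,K_V+\Sigma_V+kH).
$$
For $k>0$ and general $G\in|kH|$, the divisor $\Sigma_V+G$ is reduced and snc
by Bertini's theorem. By Step \ref{a1}, a nonzero class in
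$H^1(V,K_V+\Sigma_V+kH)$ stays nonzero on $U\setminus G$, and therefore on
$U$. Passing to the limit settles this case.
\end{step}

\begin{step}\label{a3}
In general, write $\Theta=L-K_Y-\sum_j r_j\dv\varphi_j$, with real numbers
$r_j$ and rational functions $\varphi_j$. Let the $r_j$ vary, subject to the
condition that the coefficients of $\Theta$ equal to $0$ or $1$ keep their
values. This defines an affine subspace over $\mathbb Q$, and a nearby
rational point of it gives a boundary with the same support. So we may assume
that $D=L-K_Y-\Theta$ is $\mathbb Q$-linearly trivial. Note that
$$
L=K_Y+\Sigma+\lfloor D\rfloor.
$$

Take the least $m>0$ for which $mD$ is principal, say $mD=\dv\varphi$. Let
$p\colon Z\to Y$ be the normalization of $Y$ in
$\mathbb C(Y)(\varphi^{1/m})$. This cyclic cover is \'etale over $U$, and
$$
p_*\cO_Z\simeq\bigoplus_{i=0}^{m-1}\cO_Y(\lfloor iD\rfloor);
$$
see \cite[Section 3]{ev}. So $\cO_Y(\lfloor D\rfloor)$ is a direct summand of
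$p_*\cO_Z$; if $m=1$, it is isomorphic to $\cO_Y$.

Choose a projective resolution $\mu\colon Y'\to Z$ that is an isomorphism
over $p^{-1}(U)$ and for which, with $\pi=p\circ\mu$, the reduced preimage
$\Sigma'=\pi^{-1}(\Sigma)$ is snc. Write
$$
K_{Y'}+\Sigma'=\pi^*(K_Y+\Sigma)+R.
$$
Here $R$ is effective because logarithmic forms pull back to logarithmic
forms, and it is $\mu$-exceptional by the Hurwitz formula. Setting
$\mathcal F=\cO_{Y'}(K_{Y'}+\Sigma')$, we obtain
$\pi_*\mathcal F\simeq\cO_Y(K_Y+\Sigma)\otimes p_*\cO_Z$. Thus $\cO_Y(L)$ is
a direct summand of $\pi_*\mathcal F$.

Finally, consider
$$
H^1(Y,\pi_*\mathcal F)\to H^1(Y',\mathcal F)\to H^1(\pi^{-1}(U),\mathcal F).
$$
The first map is injective by the Leray spectral sequence, and the second by
Step \ref{a2}. The composite factors through $H^1(U,\pi_*\mathcal F)$. So
restriction to $U$ is injective on $H^1(Y,\pi_*\mathcal F)$, and hence on its
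direct summand $H^1(Y,L)$.\qedhere
\end{step}
\end{proof}

\end{document}
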